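\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Masuda's parity theorem]{Masuda's parity theorem without face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $P$ be a \emph{simplicial poset}, that is, a finite poset with a least
element $\hat 0$ in which all intervals $[\hat 0,y]$ are boolean. Its elements
other than $\hat 0$ are the cells of a regular CW-complex $\Gamma(P)$. These
cells are simplices, but several of them may have the same vertices. We write
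$V(y)$ for the set of vertices of $y$, put $\rank y=\#V(y)$, and let $P_j$ be
the set of elements of rank $j$. The largest rank $d$ that occurs is the rank
of $P$, and the elements of $P_d$ are the \emph{facets}. With $f_{j-1}=\#P_j$,
the $h$-vector of $P$ is given by
\begin{equation} \label{eqn:h}
h_i(P)=\sum_{j=0}^{i}(-1)^{i-j}\binom{d-j}{i-j}f_{j-1}\qquad(0\le i\le d).
\end{equation}
Its entries add up to $f_{d-1}$.

The barycentric subdivision $\Delta$ of $\Gamma(P)$ is the order complex of
$P\setminus\{\hat 0\}$. One calls $P$ \emph{Gorenstein*} over a field $\kk$ if
the link of each face $F$ of $\Delta$, including $F=\emptyset$, has the
$\kk$-homology of a sphere of dimension $d-1-\#F$. Stanley \cite{stan91} showed
that the $h$-vector is then symmetric and non-negative, and he conjectured one
further restriction. Masuda \cite{masu05} established it in the following form.

\begin{theo}[Masuda] \label{theo:main}
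Let $P$ be a simplicial poset of rank $d$ that is Gorenstein* over some field,
and suppose that one of $h_0(P),\dots,h_d(P)$ is zero. Then every set of $d$
vertices is the vertex set of an even number of facets. In particular,
$f_{d-1}=\sum_{i=0}^d h_i(P)$ is even.
\end{theo}

The constructions of \cite[Theorem 4.3]{stan91} show that there are no other
restrictions.

\begin{coro}[Stanley, Masuda]
The $h$-vectors of Gorenstein* simplicial posets of rank $d$ are exactly the
symmetric vectors $(h_0,\dots,h_d)$ of non-negative integers with $h_0=1$ that
have no zero entry or have an even sum.
\end{coro}

The simplest earlier proof of Theorem~\ref{theo:main} that we know is due to
Miller and Reiner \cite{mi-re06}. Like Masuda's, it rests on Stanley's theorem
that the face ring of $P$ is Cohen--Macaulay. The proof given here takes place
in the cellular chain complex of $\Gamma(P)$. One short induction identifies
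$h_i$ with the dimension of a space of chains, and a nonzero chain in that space
is then written down directly from the fundamental cycle. Besides basic homology
theory, we quote only the fact that a Gorenstein* complex is an orientable
pseudomanifold.

Section~\ref{sect:rel} compares the argument with earlier work and is not needed
for the proof. Section~\ref{sect:bdry} sets up weighted boundary maps,
Section~\ref{sect:poly} expresses $h_i$ in terms of them, and
Section~\ref{sect:gore} deduces Theorem~\ref{theo:main}.

\section{Relation to earlier work} \label{sect:rel}

The proofs in \cite{masu05} and \cite{mi-re06} have two parts. The first is
quoted from \cite{stan91}: if $A_P$ is the face ring of $P$ and $\Theta$ is a
linear system of parameters, then $h_i$ is the dimension of the degree $i$ part
of $A_P/(\Theta)$. This depends on the theory of algebras with straightening
laws and on Reisner's criterion. It implies that all products of $d$ vertices
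vanish in $A_P/(\Theta)$ when some $h_i$ is zero.

The second part evaluates these products. Masuda does so with an index map, a
sum of rational functions which he proves to be a polynomial. Miller and Reiner
instead compare the classes of adjacent facets. They show that every facet is
nonzero in $A_P/(\Theta)$, and that facets with the same vertices agree there up
to sign; see also the account in \cite[Section 2]{mura13}. From these proofs we
keep the idea of counting, with signs, the facets on a fixed vertex set.

In our proof Lemma~\ref{lemm:exact} takes the place of the theory of face rings,
and the evaluation step reduces to the anticommutativity of boundary maps. Given
weights $a(v)$ on the vertices, let $D_a$ be the boundary map in which the term
omitting $v$ is multiplied by $a(v)$. Then $h_i$ is the dimension of the common
kernel, in rank $i$, of the ordinary boundary map and $d-i$ general maps $D_a$.
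If we apply these $d-i$ maps in succession to the fundamental cycle, the result
lies in the common kernel automatically.

\begin{exam}
Let $\Gamma(P)$ be a polygon with vertices $v_1,\dots,v_n$ in cyclic order,
$n\ge2$, and let $a$ be injective. The common kernel in rank $1$ consists of the
chains $\sum w_kv_k$ with $\sum w_k=\sum a(v_k)w_k=0$, so its dimension is
$n-2=h_1$. The map $D_a$ takes the fundamental cycle to
\[
\sum_{k}\bigl(a(v_{k-1})-a(v_{k+1})\bigr)v_k .
\]
This chain is zero only for $n=2$, when the two edges have the same vertices and
cancel.
\end{exam}

The tools have precedents. The maps $D_a$ and their common kernels come from
Kalai's work on hyperconnectivity and exterior algebraic shifting
\cite{kala85}, \cite{kala02}; see also Nevo \cite[Section 3]{nevo05}. For
simplicial \emph{complexes} and generic weights, Theorem~\ref{theo:kernel} below
can be deduced from the fact that shifting preserves the Cohen--Macaulay
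property \cite{kala02}. We prove it directly, and for simplicial posets. Chain
complexes whose coefficients are ideals built from linear forms are familiar
from spline theory \cite{bill88}, \cite{sc-st97}, and related complexes with
coefficients in exterior powers occur in skeletal rigidity \cite{ta-wh00}.
Finally, our use of the fundamental cycle is an exterior analogue of obtaining
stresses by differentiating a volume polynomial, as in Lee \cite{lee96}.

\section{Boundary maps} \label{sect:bdry}

Let $P$ be a simplicial poset of rank $d$, and orient the cells of $\Gamma(P)$.
Let $C(P)$ be the augmented real cellular chain complex, graded by rank. Thus
$C_j(P)$ has basis $P_j$, and $H_j(C(P))=\widetilde H_{j-1}(\Gamma(P);\R)$.

The boundary $\partial y$ has one term for each $v\in V(y)$, namely plus or minus
the face of $y$ opposite to $v$. Call this term $\partial_vy$, and put
$\partial_vy=0$ for $v\notin V(y)$. Clearly $\partial_v^2=0$. For distinct
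$u,v\in V(y)$, the terms of $\partial^2y=0$ on the face omitting $u$ and $v$ give
$(\partial_u\partial_v+\partial_v\partial_u)y=0$, and this is trivially true if
$u$ or $v$ is not in $V(y)$. Hence the maps
\[
D_a=\sum_{v\in P_1}a(v)\,\partial_v\qquad(a\colon P_1\to\R)
\]
satisfy
\begin{equation} \label{eqn:anti}
D_aD_b=-D_bD_a,\qquad D_a^2=0 .
\end{equation}
The constant function $1$ gives $D_1=\partial$.

The \emph{link} of $x\in P$ is the simplicial poset
$P_{\ge x}=\{y\in P\mid y\ge x\}$. For a vertex $v$, the vertices of $P_{\ge v}$
are the edges at $v$. Discarding the elements that are not above $v$ gives a
chain map
\begin{equation} \label{eqn:link}
C_j(P)\longrightarrow C_{j-1}(P_{\ge v}),
\end{equation}
when each cell of the link is given the orientation induced by listing $v$ last.

\begin{defi}
$P$ is \emph{Cohen--Macaulay} (over $\R$) if $H_j(C(P_{\ge x}))=0$ for all
$x\in P$ and all $j<d-\rank x$.
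\end{defi}

Taking $j=0$ shows that all maximal elements of such a poset have rank $d$. So
the link of each vertex is Cohen--Macaulay of rank $d-1$.

\section{Polynomial coefficients} \label{sect:poly}

Fix $i$ with $0\le i\le d$. Let $S=\bigoplus_k S_k$ be a real polynomial ring in
$d-i+1$ variables, graded by degree.

\begin{defi}
A \emph{marking} of $P$ assigns linear forms $\ell_v\in S_1$ to some of the
vertices $v$, so that any $d-i+1$ or fewer marked vertices of a single cell carry
linearly independent forms. For $y\in P$, let $\ell_y$ be the product of the
forms on the marked vertices of $y$, an empty product being $1$. The
\emph{complex of the marking} is
\[
L=\bigoplus_{y\in P}(\ell_yS)_i\,y\ \subset\ S_i\otimes C(P).
\]
It is a subcomplex, because $\ell_z$ divides $\ell_y$ for $z\le y$.
\end{defi}

\begin{lemm} \label{lemm:exact}
If $P$ is Cohen--Macaulay, then $H_j(L)=0$ for all $j<i$.
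\end{lemm}

\begin{proof}
Keeping $i$ fixed, we use induction on $d\ge i$ and then on the number of marked
vertices. If $d=i$, then $S$ has one variable and each $\ell_y$ is nonzero of
degree at most $i$, so $(\ell_yS)_i=S_i$. The same equality holds if no vertex is
marked. In both cases $L=S_i\otimes C(P)$, which is exact in degrees below $d$.

Now let $d>i$ and let $v$ be marked. Erasing the mark of $v$ gives a marking with
products $\ell'_y$ and complex $L'\supset L$. Let a bar denote reduction modulo
$\ell_v$, so that $\bar S$ is a polynomial ring in $(d-1)-i+1$ variables. Mark
each edge joining $v$ to a marked vertex $u$ with $\bar\ell_u$. This is a marking
of $P_{\ge v}$, since forms that are independent together with $\ell_v$ remain
independent modulo $\ell_v$. Its product at $y\ge v$ is $\bar\ell'_y\ne0$. Let
$L''$ be its complex.

By \eqref{eqn:link}, we have a surjective chain map
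\[
L'_j\longrightarrow L''_{j-1},\qquad
\sum_y g_y\,y\longmapsto\sum_{y\ge v}\bar g_y\,y .
\]
Its kernel is $L$. Indeed, $\ell_y=\ell'_y$ for $y\not\ge v$. For $y\ge v$, since
$\bar S$ is a domain, a multiple of $\ell'_y$ reduces to zero exactly when it is
a multiple of $\ell_v\ell'_y=\ell_y$. The long exact sequence therefore contains
\[
H_j(L'')\longrightarrow H_j(L)\longrightarrow H_j(L'),
\]
and for $j<i$ both outer terms vanish by induction.
\end{proof}

\begin{theo} \label{theo:kernel}
Let $P$ be Cohen--Macaulay of rank $d$, let $0\le i\le d$, and put $e=d-i$.
Suppose that $a_0,\dots,a_e\colon P_1\to\R$ are such that any $e+1$ or fewer of
the vectors $(a_0(v),\dots,a_e(v))$, $v\in P_1$, are linearly independent. Then
\[
h_i(P)=\dim\{w\in C_i(P)\mid D_{a_0}w=\dots=D_{a_e}w=0\}.
\]
\end{theo}

\begin{proof}
Take $S=\R[t_0,\dots,t_e]$ and mark every vertex $v$ with
$\ell_v=\sum_s a_s(v)t_s$. Then $\deg\ell_y=\rank y$. So $L_j=0$ for $j>i$, and
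\[
\dim L_j=f_{j-1}\dim S_{i-j}=\binom{d-j}{i-j}f_{j-1}\qquad(0\le j\le i).
\]
By \eqref{eqn:h} and Lemma~\ref{lemm:exact},
\[
h_i(P)=\sum_{j=0}^i(-1)^{i-j}\dim L_j=\dim H_i(L)=\dim\ker(\partial|_{L_i}).
\]
The elements of $L_i$ are the chains $\sum_y w_y\ell_y\,y$, where
$w=\sum_y w_yy\in C_i(P)$. The coefficient of $z\in P_{i-1}$ in the boundary of
such a chain is $\ell_z$ times the coefficient of $z$ in
\[
\sum_v\ell_v\,\partial_vw=\sum_{s=0}^e t_s\,D_{a_s}w .
\]
Hence the chain is a cycle if and only if $D_{a_s}w=0$ for every $s$.
\end{proof}

\section{Gorenstein* simplicial posets} \label{sect:gore}

Let $P$ be Gorenstein* of rank $d\ge1$ over a field $\kk$. (For $d=0$ the
$h$-vector is $(1)$ and there is nothing to prove.) Real Betti numbers are at
most the Betti numbers over $\kk$, and the Euler characteristic does not depend
on the field, so $P$ is Gorenstein* over $\R$. For $x\in P$, the barycentric
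subdivision of $\Gamma(P_{\ge x})$ is the link in $\Delta$ of a maximal chain of
$(\hat0,x]$. Thus $P$ is Cohen--Macaulay in the sense of
Section~\ref{sect:bdry}. Moreover, a simplicial complex that is Gorenstein* over
$\R$ is an orientable pseudomanifold \cite[Theorem II.5.1]{stan96}. Applied to
the subdivision $\Delta$, this gives a fundamental cycle of $\Gamma(P)$:
\[
c=\sum_{y\in P_d}\pm y,\qquad \partial c=0 .
\]

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Suppose that an odd number of facets have vertex set $\{v_1,\dots,v_d\}$. We show
that $h_i(P)>0$ for each $0\le i\le d$.

The map $\partial_{v_d}\cdots\partial_{v_1}$ sends each of these facets to
$\pm\hat0$ and all other facets to zero. Since an odd number of signs cannot add
up to zero,
\begin{equation} \label{eqn:odd}
\partial_{v_d}\cdots\partial_{v_1}c\ne0 .
\end{equation}
Put $e=d-i$ and consider
\[
w=D_{a_e}\cdots D_{a_1}c\in C_i(P),
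\]
where $w=c$ if $e=0$. By \eqref{eqn:odd}, $w\neq0$ when each $a_s$ is the
indicator function of $v_s$. Perturb these functions slightly, so that $w$ stays
nonzero and the points $(a_1(v),\dots,a_e(v))\in\R^e$ are in affinely general
position. With $a_0=1$, the hypothesis of Theorem~\ref{theo:kernel} then holds.

By \eqref{eqn:anti}, we have $D_{a_s}w=0$ for $1\le s\le e$, and also
\[
D_{a_0}w=\pm D_{a_e}\cdots D_{a_1}\partial c=0 .
\]
So $h_i(P)\ge1$ by Theorem~\ref{theo:kernel}. This proves the first assertion,
and the second follows by summing over all vertex sets.
\end{proof}

\begin{rema}
The proof uses only the Cohen--Macaulay property and a cycle satisfying
\eqref{eqn:odd}. It therefore shows that a Cohen--Macaulay simplicial poset $P$
of rank $d$ has a strictly positive $h$-vector whenever the natural map from
$\Gamma(P)$ to the simplicial complex $\{V(y)\mid y\in P\}$ is nonzero on
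$\widetilde H_{d-1}(\,\cdot\,;\R)$.
\end{rema}

\end{document}
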